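# Global stability of large Chaplygin gas vortices at the critical regularity H¹

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global regularity for axisymmetric solutions of the two-dimensional Euler equations of a Chaplygin gas when the radial velocity and the unbalanced part of the pressure are small in the unweighted critical space $H^1$. The swirl and the entropy variation may be arbitrarily large and may decay at any power rate. The solution converges to a steady vortex. The result fails if $H^1$ is replaced by $H^s$ with $s<1$.

## 1. Results

Consider on $\mathbb R^2$ the system

$$\partial_t\rho+\operatorname{div}(\rho\mathbf v)=0,\qquad \rho(\partial_t+\mathbf v\cdot\nabla)\mathbf v+\nabla P=0,\qquad (\partial_t+\mathbf v\cdot\nabla)a=0, \tag{1.1}$$

with $P=P_0-a^2/\rho$. Here $a>0$ is a function of the entropy, and $a\equiv1$ is the isentropic case. Put $q=a^2/\rho$, and let $c=a/\rho$ be the sound speed.

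A flow is *axisymmetric* if $\mathbf v=u\,\mathbf e_r+g\,\mathbf e_\theta$ and $\rho,a,u,g$ depend only on $(t,r)$. It is a *steady vortex* if $u=0$ and $q_r=-\rho g^2/r$. The system is invariant under dilations of space-time, so the critical Sobolev exponent is $1$.

### Previous results

Majda [11, p. 89] conjectured that totally linearly degenerate systems such as (1.1) do not form shocks from data in $H^s(\mathbb R^2)$, $s>2$.

* For small, compactly supported, isentropic and irrotational data, global existence follows from Alinhac [1]. Ding, Witt and Yin [4] treated small radial flows with variable entropy.
* Hou and Yin [6] proved global existence for isentropic axisymmetric flows with swirl. Their perturbation of the rest state is compactly supported and small in a weighted norm with at least seven derivatives. They extended this to variable entropy in [7].
* Wei, Zhang and Zhao [13] allowed large angular velocities for smooth data, by reducing the problem in Lagrangian coordinates to one wave equation.
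* Wang and Zhou [12] proved small-data global well-posedness in the critical Sobolev space for radial time-like extremal hypersurfaces in $\mathbb R^{1+3}$. This is the geometric counterpart of the case $g=0$, $a\equiv1$.

With vorticity and without symmetry the problem is open; see [8] for lifespan bounds and [5] for a recent account.

### Statements

Call the data *smooth* if $U_0=(q_0,\mathbf v_0,a_0)$ is bounded and $\nabla U_0\in H^k$ for every $k$. We normalise $q=1$ at infinity. Set

$$\mu(r)=\min(r,1/r),\qquad \bar q(r)=1+\int_r^\infty\rho_0g_0^2\,\frac{ds}{s}.$$

Steady vortices are characterised by $u_0=0$, $q_0=\bar q$. With $D=\partial_t+u\partial_r$, we measure unsteadiness by

$$p=\frac{|Du|+|Dc|+c|u|/r}{c^2},\qquad E(t)=\int_0^\infty p^2\,r\,dr .$$

**Theorem 1.** *Let $K\ge1$ and $0<\delta\le\frac14$. There are $\varepsilon_0,C>0$, depending only on $K$ and $\delta$, with the following property. Suppose that smooth axisymmetric data satisfy*

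$$K^{-1}\le\rho_0,\,a_0\le K,\qquad r|a_0'|+g_0^2\le K\mu^{2\delta}, \tag{H1}$$

$$\|u_0\mathbf e_r\|_{H^1(\mathbb R^2)}+\|q_0-\bar q\|_{H^1(\mathbb R^2)}\le\varepsilon, \tag{H2}$$

*where $0<\varepsilon\le\varepsilon_0$. Then:*

(a) *The solution of (1.1) is global and smooth.*

(b) *It satisfies*

$$\sup_{t\ge0}\int_0^\infty(\rho u^2+p^2)\,r\,dr+\int_0^\infty\!\!\int_0^\infty\mu^\delta c\,p^2\,dr\,dt\le C\varepsilon^2 .$$

(c) *As $t\to\infty$, it converges to a smooth steady vortex, locally uniformly on $\mathbb R^2\setminus\{0\}$. Moreover $\int_0^Rp^2r\,dr\to0$ for every $R$.*

**Corollary 2.** *Let $a\equiv1$ and $s>2$. For $K,\delta$ as above there is $\varepsilon_1(K,\delta)>0$ such that all axisymmetric data $(\rho_0-1,\mathbf v_0)\in H^s$ with*

$$K^{-1}\le\rho_0\le K,\qquad |g_0|\le Kr^\delta,\qquad \|(\rho_0-1,\mathbf v_0)\|_{H^1}\le\varepsilon_1$$

*have a global solution with $(\rho-1,\mathbf v)\in C([0,\infty);H^s)$. In particular, for any $s_0>1$, smallness in $H^{s_0}$ alone suffices.*

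**Proposition 3.** *Let $0\le s<1$. There are data with $\rho_0=a_0=1$, $g_0=0$, and $u_0\mathbf e_r\in C_c^\infty$ arbitrarily small in $H^s$, whose solution breaks down in finite time.*

To my knowledge, Theorem 1 is the first global result for (1.1) at critical regularity with vorticity or variable entropy. Both may be large, since $K$ is arbitrary. Nonzero circulation and infinite kinetic energy are allowed. The perturbation carries no weight and need not be small in $L^\infty$.

The theorem applies to all smooth axisymmetric data that satisfy (H1) and are sufficiently close in $H^1$ to a smooth steady vortex satisfying (H1); see Section 7. Corollary 2 contains the main theorem of [6]. We do not remove the symmetry assumption, and we do not claim that (H1) is necessary.

### Method

The proof rests on a pair of exact balance laws at the $\dot H^1$ level, (2.6). Apart from terms carrying swirl or entropy, the only source in their sum is quartic. We control it by a div–curl lemma, following the strategy of Wang and Zhou [12]. The large swirl and entropy terms are handled by a cancellation in the energy and by a Riccati substitution in the local energy estimate.

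The function $\bar q-1$ is the initial value of the corrector introduced in [6]. Lagrangian coordinates were used for this problem in [13].

## 2. Identities

In the variables $U=(q,\mathbf v,a)$, system (1.1) is symmetric hyperbolic. We use the following standard facts ([9], [11, Ch. 2], [3, §5.1]). Smooth data with values in a compact subset of $\{q,a>0\}$ have a unique solution on a maximal interval $[0,T_*)$, with $\nabla U\in C([0,T_*);H^k)$ for all $k$. While $U$ stays in a fixed compact subset,

$$\|\nabla U(t)\|_{H^k}\le C\|\nabla U_0\|_{H^k}\exp\Big(C\int_0^t\|\nabla U\|_{L^\infty}\Big). \tag{2.1}$$

If $T_*<\infty$, then either $U$ leaves every compact subset or $\int_0^{T_*}\|\nabla U\|_{L^\infty}=\infty$.

By uniqueness the solution is axisymmetric. The functions $u,g$ are smooth and odd in $r$, while $c,a$ are smooth and even. This regularity makes all integrals below finite on compact subintervals of $[0,T_*)$. Boundary terms at $r=\infty$ vanish by a cutoff argument.

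### The balance laws

Write

$$\kappa=u/r,\qquad M=u/c,\qquad \Omega=g/r,\qquad X=Du,\qquad Y=Dc,$$

$$N=c\partial_r,\qquad L_\pm=D\pm N,\qquad \mathcal D_\pm=L_\pm-\kappa,$$

$$\sigma=N\log a,\qquad \gamma=r\Omega^2/c,\qquad F=c(\sigma+\gamma),\qquad \beta=(|\sigma|+\gamma)/c .$$

System (1.1) becomes

$$Y=Nu+c\kappa,\qquad X=Nc+F,\qquad D\Omega=-2\kappa\Omega,\qquad Da=0. \tag{2.2}$$

Hence $[D,N]=\kappa N$ and $D\sigma=\kappa\sigma$. Applying $D$ to the first two equations gives

$$DX=NY+\kappa X+\sigma Y-4\Omega^2u,\qquad DY=NX+\frac crX+2\kappa Y-2c\kappa^2. \tag{2.3}$$

Put $\lambda_\pm=c\mp u$ and $\Psi_\pm=2(Y\mp X)-c\kappa$. By (2.2),

$$\begin{gathered}L_\pm r=\pm\lambda_\mp,\qquad L_\pm\lambda_\pm=c\kappa\mp F,\\ L_\mp\lambda_\pm=\Psi_\pm\pm F,\qquad L_\mp u=\pm\tfrac12(c\kappa-\Psi_\pm).\end{gathered} \tag{2.4}$$

**Lemma 4.** *Let $G=\frac\sigma2(\Psi_++\Psi_-)-9\Omega^2u$. Then*

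$$L_\pm\Psi_\pm=\frac{3u\mp c}{2r}\Psi_\pm\pm\frac{3c\lambda_\pm u}{2r^2}\mp G. \tag{2.5}$$

*Where $\lambda_\pm>0$, define*

$$h_\pm=\frac{r\Psi_\pm^2}{\lambda_\pm^3},\qquad k_\pm=\frac{3u^2}{r\lambda_\pm},\qquad R_\pm=\frac{F}{\lambda_\pm}(3h_\pm-k_\pm)-\frac{2r\Psi_\pm G}{\lambda_\pm^3}.$$

*Then*

$$\mathcal D_\pm h_\pm+\mathcal D_\mp k_\pm=S_\pm:=\pm\big(6\kappa^2-h_\pm k_\pm+R_\pm\big). \tag{2.6}$$

*Proof.* From (2.2) and (2.3),

$$L_\pm(Y\mp X)=\frac crX+2\kappa Y-2c\kappa^2\mp(\kappa X+\sigma Y-4\Omega^2u),$$

$$L_\pm(c\kappa)=\frac crX+\kappa Y-c\kappa^2\pm\kappa(X-F)\pm\frac cr(Y-2c\kappa).$$

Since $G=2\sigma Y-8\Omega^2u-\kappa F$, we get

$$L_\pm\Psi_\pm=\frac{3u\mp c}{r}(Y\mp X)-3c\kappa^2\pm\frac{2c^2\kappa}{r}\mp G .$$

Substituting $Y\mp X=\frac12(\Psi_\pm+c\kappa)$ gives (2.5).

Next, (2.4), (2.5) and the identity $3\kappa(1-c/\lambda_\pm)=\mp k_\pm$ give

$$\mathcal D_\pm h_\pm=\pm\Big[-k_\pm h_\pm+\frac{3c\kappa\Psi_\pm}{\lambda_\pm^2}+\frac{3F}{\lambda_\pm}h_\pm-\frac{2r\Psi_\pm G}{\lambda_\pm^3}\Big].$$

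Also by (2.4),

$$\begin{aligned}\mathcal D_\mp k_\pm&=\pm\frac{3\kappa(c\kappa-\Psi_\pm)}{\lambda_\pm}-k_\pm\Big[\mp\frac{\lambda_\pm}{r}+\kappa+\frac{\Psi_\pm\pm F}{\lambda_\pm}\Big]\\&=\pm\Big[6\kappa^2-\frac{3c\kappa\Psi_\pm}{\lambda_\pm^2}-\frac{F}{\lambda_\pm}k_\pm\Big].\end{aligned}$$

Adding these proves (2.6). ∎

### Integration

For a time interval $J$ we use throughout the notation

$$\iint f:=\int_J\int_0^\infty f\,\frac{dr\,dt}{c}.$$

By (2.2), $c^{-1}\mathcal D_\pm A=\partial_t(A/c)+\partial_r\big((u\pm c)A/c\big)$. So if $\mathcal D_+A+\mathcal D_-B=S$ and $A,B=O(r)$ at the axis, then for the bounded weights $f$ used below,

$$\frac d{dt}\int_0^\infty f(A+B)\frac{dr}c=\int_0^\infty(AL_+f+BL_-f+fS)\frac{dr}c. \tag{2.7}$$

**Lemma 5** (div–curl estimate, cf. [12]). *Let $\mathcal D_+A_i+\mathcal D_-B_i=S_i$ for $i=1,2$, where $A_i,B_i\ge0$ are $O(r)$ at the axis. Put $m_i=\sup_J\int(A_i+B_i)\,dr/c$ and $n_i=\iint|S_i|$. Then*

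$$\Big|\iint(A_1B_2-A_2B_1)\Big|\le m_1m_2+m_1n_2+n_1m_2 .$$

*Proof.* Let $f=\int_0^r(A_1+B_1)\,ds/c$ and $\Sigma=\int_0^rS_1\,ds/c$. Then $L_+f=2B_1+\Sigma$ and $L_-f=-2A_1+\Sigma$. Use this $f$ in (2.7) for the second law, and integrate in time. ∎

### Lagrangian variables and the $L^2$ bound

Let $x$ be the initial radius of the particle at $(t,r)$, and let $m=\int_0^x\rho_0s\,ds=\int_0^r\rho s\,ds$. Then $N=ar\partial_m$. From now on, quantities with a subscript $0$ or a bar are evaluated at $x$, so $D$ annihilates them. Put $\bar c=\bar q/a$. We have

$$\frac{\partial(r^2)}{\partial(x^2)}=\frac c{c_0},\qquad \Omega=\Omega_0\frac{x^2}{r^2},\qquad \sigma=\sigma_0\frac rx,\qquad \bar q_m=-\Omega_0^2, \tag{2.8}$$

$$X=r(q_m+\Omega^2),\qquad Y=a(ru)_m,\qquad D[r(\Omega-\Omega_0)]=-u(\Omega+\Omega_0). \tag{2.9}$$

These imply

$$\tfrac12D\big[u^2+(c-\bar c)^2+r^2(\Omega-\Omega_0)^2\big]=\big(ru(q-\bar q)\big)_m .$$

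Hence, by (H1) and (H2),

$$\int_0^\infty\big(u^2+(c-\bar c)^2\big)\,dm\lesssim\varepsilon^2\qquad(0\le t<T_*). \tag{2.10}$$

Here and below, the constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $K$ and $\delta$. Note that $a\approx\bar q\approx\bar c\approx1$. Also $E(0)\lesssim\varepsilon^2$, because $X=(q_0-\bar q)'/\rho_0$ at $t=0$.

## 3. The bootstrap assumption

Let

$$w(r)=\mu(r)^\delta/r,\qquad \Lambda(r)=1+\log^+(1/r),\qquad \phi=\log(c/\bar c).$$

The function $w$ is decreasing and integrable on $(0,\infty)$. We choose small constants in the order $1\gg\nu\gg\eta\gg\varepsilon_0$, depending only on $K,\delta$. In Sections 3 and 4 we assume that, on $J=[0,T]$ with $T<T_*$,

$$|\phi|\le\nu\Lambda(x),\qquad E\le\eta^2. \tag{3.1}$$

The logarithm is needed because $H^1$ does not control $L^\infty$.

**Coefficients.** Regard $\phi$ as a function of $(t,x)$. By (2.8),

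$$\frac{r^2}{x^2}=\int_0^1e^{\phi(t,\theta x)-\phi(0,\theta x)}\,2\theta\,d\theta .$$

Since $\Lambda(\theta x)\le\Lambda(x)+\log(1/\theta)$, we get $|\log(r/x)|\lesssim\nu\Lambda(x)$. In particular $\frac12\le\Lambda(r)/\Lambda(x)\le2$.

Write $f_1\sim f_2$ if $f_1=f_2e^{O(\nu\Lambda(r))}$. Then

$$c\sim\bar c,\qquad r\sim x,\qquad \Omega\sim\Omega_0,\qquad \sigma\sim\sigma_0 .$$

So (H1) gives $\beta\lesssim e^{C\nu\Lambda}\mu^{2\delta}/r$. For small $\nu$ we have $\Lambda e^{C\nu\Lambda}\lesssim\mu^{-\delta}$. Therefore, for each of the finitely many factors $\xi\sim1$ that occur below,

$$\beta\xi\lesssim w,\qquad \beta|\xi-1|\lesssim\nu w,\qquad \xi\lesssim1+r^{-1/4}. \tag{3.2}$$

In particular $c^{\pm3}\lesssim1+r^{-1/4}$.

By (2.2), $|\partial_r\log c|\le p+\beta$. At a fixed time, Cauchy–Schwarz gives $|\log(c(r)/c(s))|\le C+\eta|\log(r/s)|^{1/2}$. Hence

$$c(r)/c(s)\lesssim\mu(r/s)^{-1/16}. \tag{3.3}$$

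**Mach number.** We have $|M|\le rp$ and $|M_r|\le p+|M|(p+\beta)$. Thus

$$\big|\partial_r\sqrt{1+M^2}\big|\le2|M|p+M^2\beta\lesssim rp^2 .$$

As $M=0$ on the axis,

$$M^2\lesssim\int_0^rp^2s\,ds\le E. \tag{3.4}$$

For small $\eta$ this gives $|M|\le\nu$. So $\lambda_\pm=c(1+O(\nu))$, and

$$e:=h_++h_-+k_++k_-\approx crp^2,\qquad |R_\pm|\lesssim c\beta e\lesssim\mu^\delta c^2p^2. \tag{3.5}$$

**Improvement of the bound on $\phi$.** Put $\bar\gamma=-N\log\bar q=r\Omega_0^2/\bar c$, so that $\bar\gamma\sim\gamma$. Then $\phi_r=X/c^2+(\bar\gamma-\gamma)/c$, whence $|\phi_r|\le p+Cw$.

Fix $r_0\in(0,1)$. Given $r$, let $r_*=\max(r,r_0)$. By (2.10), there is a point of $[r_*,r_*+r_0]$ at which $|\phi|\le C_{r_0}\varepsilon$. Integrating from that point to $r$ gives

$$|\phi|\le C_{r_0}\varepsilon+\eta\Lambda(r)^{1/2}+Cr_0^\delta .$$

Choose $r_0$ small in terms of $\nu$, and then $\eta$ and $\varepsilon_0$ small. We obtain

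$$|\phi|\le\tfrac12\nu\Lambda(x). \tag{3.6}$$

At $t=0$ this argument does not need (3.1), since $r=x$, $c\approx\bar c\approx1$ and $\beta\lesssim w$ by (H1). So (3.1) holds with room to spare at $t=0$.

## 4. The critical estimate

Define

$$\mathcal E=\sup_JE,\qquad \mathcal L=\iint\mu^\delta c^2p^2,\qquad \mathcal A=\iint\kappa^2,\qquad \mathcal C=\iint(h_+k_++h_-k_-).$$

### 4.1 Energy

**Lemma 6.** $\mathcal E\lesssim\varepsilon^2+\mathcal C+\nu\mathcal L$.

*Proof.* Let $\omega=a\bar c^3=\bar q^3/a^2\approx1$. Then $D\omega=0$ and $N\log\omega=-2\sigma-3\bar\gamma$. Use the weight $\omega$ in both laws (2.6) and add them. The terms $6\kappa^2$ cancel, leaving

$$\frac d{dt}\int\omega e\,\frac{dr}c=\int\omega\,(h_-k_--h_+k_++\mathcal R)\frac{dr}c,$$

where

$$\mathcal R=\sum_\pm\pm\big[R_\pm-(2\sigma+3\bar\gamma)(h_\pm-k_\pm)\big].$$

Each term of $\omega\mathcal R$ is $O(c\beta e)$. By (3.2), we may replace $\lambda_\pm$ by $c$, $\bar\gamma$ by $\gamma$, and $\omega$ by $ac^3$, at a cost $O(\nu cwe)$. After these replacements the terms containing $k_\pm$ cancel. Using $\Psi_+-\Psi_-=-4X$, we find

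$$\begin{aligned}\omega\mathcal R&=ar\big[\sigma(\Psi_+^2-\Psi_-^2)-2G(\Psi_+-\Psi_-)\big]+O(\nu cwe)\\&=-72\,ar\Omega^2uX+O(\nu cwe).\end{aligned}$$

Let $V=36\,ar\Omega^2u^2$. Then

$$(D-\kappa)V=72\,ar\Omega^2uX-4\kappa V .$$

Moreover $0\le V\lesssim c^3r\beta e\lesssim rwe\le e$, and so $|\kappa|V\lesssim\nu cwe$. Therefore

$$\frac d{dt}\int(\omega e+V)\frac{dr}c\lesssim\int(h_-k_-+\nu cwe)\frac{dr}c .$$

Since $\int(\omega e+V)\,dr/c\approx E$, integration in time proves the lemma. ∎

### 4.2 Local energy decay

**Lemma 7.** $\mathcal L+\mathcal A\lesssim\mathcal E+\mathcal C$.

*Proof. Step 1: a Morawetz inequality.* For $f=f(r)$, equations (2.4), (2.6) and (2.7) give

$$\pm\frac d{dt}\int f(h_\pm+k_\pm)\frac{dr}c=\int\big[\lambda_\mp f'h_\pm+3(2f-rf')\kappa^2-fh_\pm k_\pm+fR_\pm\big]\frac{dr}c .$$

Suppose $0\le f\le2$ and $0\le rf'\le\frac74f$. Then (3.5) yields

$$\iint\big(rf'c^2p^2+f\kappa^2\big)\lesssim\mathcal E+\mathcal C+\iint f\mu^\delta c^2p^2. \tag{4.1}$$

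The last term has no small coefficient. To absorb it, define for $b\ge1$

$$I^-=\iint_{r<b}(r/b)^{3/2}c^2p^2,\qquad I^+=\iint_{r>b}(b/r)^\delta c^2p^2 .$$

We will show that, uniformly in $b$,

$$I^-\lesssim\mathcal E+I^+. \tag{4.2}$$

*Step 2: removal of the swirl term.* Take a label $x_b$ so large that $r\le2b$ implies $x\le x_b$. Solve the time-independent Riccati equation

$$\zeta_m=\zeta^2/a^2-4\Omega_0^2/x^2$$

towards the axis, starting from $\zeta=0$ at $x=x_b$. By comparison, the solution exists for $0<x\le x_b$ and satisfies

$$0\le\zeta\le4\int_x^\infty\rho_0g_0^2\,s^{-3}ds\lesssim x^{-2}\mu(x)^{2\delta}.$$

Put $\vartheta=r\zeta/a$. As in (3.2), $0\le\vartheta\lesssim cw$. Also

$$D\vartheta=\kappa\vartheta,\qquad N\vartheta=\Big(\frac cr-\sigma\Big)\vartheta+\vartheta^2-4\Omega_0^2\frac{r^2}{x^2}.$$

Let $Z=Y+\vartheta u$, and note that $|\vartheta u|\lesssim c|\kappa|$. Then (2.3) becomes

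$$DX=(N+\sigma-\vartheta)Z+\Big\{\kappa X+4\Big(\Omega_0^2\frac{r^2}{x^2}-\Omega^2\Big)u\Big\},$$

$$DZ=\Big(N+\frac cr+\vartheta\Big)X+\big\{2\kappa Y-2c\kappa^2+\kappa\vartheta u\big\}.$$

Both braces are $O(\nu c^3p/r)$. This follows from $|M|\le\nu$, the bound $\Omega^2|u|\le c^3\beta p$, and (3.2). Hence

$$(D-\kappa)(XZ)=\tfrac12N(X^2+Z^2)+\frac crX^2+O(cw)(X^2+Z^2)+O(\nu c^5p^2/r). \tag{4.3}$$

We have $\partial_r(ru)+(\vartheta/c)\,ru=rZ/c$ with $\vartheta\ge0$. So $r|u|\le\int_0^rs|Z|\,ds/c$, and (3.3) gives

$$c|\kappa|\lesssim\int_0^1\theta^{15/16}|Z(\theta r)|\,d\theta .$$

The map $Z\mapsto Z(\theta\,\cdot)$ has norm at most $\theta^{-9/8}$ on $L^2((0,b),r^{5/4}dr)$. By Minkowski's inequality,

$$\int_0^br^{5/4}c^4p^2\,dr\lesssim\int_0^br^{5/4}(X^2+Z^2)\,dr. \tag{4.4}$$

*Step 3: proof of (4.2).* Let $\chi$ be a cutoff equal to $1$ on $[0,1]$ and supported in $[0,2]$. Multiply (4.3) by

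$$f=r\,(r/b)^{5/4}\exp\Big(C_1\int_0^rw\Big)\chi(r/b)$$

and integrate against $dr\,dt/c$.

On $r\le b$ we have $\frac12f'=\big(\frac9{8r}+\frac{C_1}2w\big)f$. Fix $C_1$ large enough to dominate the $O(cw)$ term in (4.3). After subtracting $fX^2/r$, a coercive term $\frac f{8r}(X^2+Z^2)$ remains.

On $r\le2b$ we have $|f'|+f/r\lesssim(r/b)^{5/4}$. By (3.2), the terms at the time endpoints satisfy $|\int fXZ\,dr/c|\lesssim E$. The term produced by $Df=uf'$ has the same bound as the last error in (4.3). Using (4.4) to absorb these $O(\nu)$ errors, we get

$$\int_J\int_0^b(r/b)^{5/4}c^4p^2\,dr\,dt\lesssim\mathcal E+\int_J\int_b^{2b}c^4p^2\,dr\,dt .$$

By (3.2), $(r/b)^{1/4}\lesssim c^3$ for $r\le b$, and $c\approx1$ for $r\ge b$. This proves (4.2).

*Step 4: conclusion.* In (4.1) take $f=(r/b)^{7/4}$ for $r\le b$ and $f=2-(b/r)^\delta$ for $r\ge b$. Since $\mu^\delta\le r^{-\delta}$ and $\delta\le\frac14$,

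$$I^+\lesssim\mathcal E+\mathcal C+b^{-\delta}(I^-+I^+).$$

Fix $b=b(K,\delta)$ large. Together with (4.2), this gives $I^-+I^+\lesssim\mathcal E+\mathcal C$.

Next take $f=\min(r,1)^\delta$ in (4.1), and split the last integral at $r_1\in(0,1)$. We get

$$\mathcal L\lesssim\mathcal E+\mathcal C+r_1^\delta\mathcal L+C_{r_1}(I^-+I^+).$$

A small $r_1$ gives the bound for $\mathcal L$. Finally, $f=1$ gives the bound for $\mathcal A$. ∎

By (3.5) and Lemma 7,

$$\iint|S_\pm|\lesssim\mathcal E+\mathcal C. \tag{4.5}$$

### 4.3 The quartic term

**Lemma 8.** $\mathcal C\lesssim\mathcal E(\mathcal E+\mathcal C)$.

*Proof.* By (3.4), $k_\pm^2\lesssim M^2\kappa^2\lesssim\mathcal E\kappa^2$. Apply Lemma 5 to the pairs $(h_+,k_+)$ and $(k_-,h_-)$, using (4.5). This gives

$$\iint h_+h_-\lesssim\mathcal E(\mathcal E+\mathcal C)+\iint k_+k_-\lesssim\mathcal E(\mathcal E+\mathcal C). \tag{4.6}$$

Now use the weights $f_\pm=u^2/\lambda_\pm^2\lesssim\mathcal E$. By (2.4),

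$$\begin{aligned}\mp L_\pm f_\pm&=\frac{u(c\kappa-\Psi_\mp)}{\lambda_\pm^2}\pm2f_\pm\frac{c\kappa\mp F}{\lambda_\pm}\\&=\big(\tfrac13+O(\nu)\big)k_\pm+O\big(\sqrt{k_\pm h_\mp}+M^2c\beta\big),\end{aligned}$$

and

$$|L_\mp f_\pm|\lesssim\sqrt{k_\pm h_\pm}+k_\pm+M^2c\beta .$$

Young's inequality gives

$$\mp\big(h_\pm L_\pm f_\pm+k_\pm L_\mp f_\pm\big)\ge\tfrac14h_\pm k_\pm-C\big(h_+h_-+k_\pm^2+M^2c\beta e\big).$$

By (2.7) and (4.5), the integral of the left side is $O(\mathcal E(\mathcal E+\mathcal C))$. By (4.6) and Lemma 7, so is the integral of the last bracket. ∎

### 4.4 Closing the bootstrap

Since $\mathcal E\le\eta^2$, Lemma 8 gives $\mathcal C\lesssim\mathcal E^2$. Lemmas 6 and 7 then give $\mathcal E\lesssim\varepsilon^2+(\eta^2+\nu)\mathcal E$. Hence

$$\mathcal E+\mathcal L+\mathcal A+\iint|S_\pm|\lesssim\varepsilon^2. \tag{4.7}$$

For $\varepsilon_0\ll\eta$, estimates (3.6) and (4.7) strictly improve (3.1). Both $E$ and $\sup_x|\phi|/\Lambda(x)$ are continuous in time, the latter because $D\phi=\operatorname{div}\mathbf v$. So (3.1) and (4.7) hold on all of $[0,T_*)$.

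## 5. Persistence of regularity

Since the data are smooth, $|a_0'|+x\Omega_0^2$ vanishes at least linearly at the axis. This outweighs the factors $e^{O(\nu\Lambda)}$, so

$$\beta+c\beta\le C_*\qquad\text{on }[0,T_*).$$

Here $C_*\ge1$ depends only on $K$, $\delta$, $\|a_0''\|_\infty$ and $\|\Omega_0\|_\infty$. It affects the length of the time steps below, but not $\varepsilon_0$.

Put

$$\Theta_\pm=D\Psi_\pm,\qquad Q=\frac{|\Theta_+|+|\Theta_-|+c|X|/r}{c^3},\qquad \tilde E=\int_0^\infty Q^2r\,dr,\qquad z=\frac{(X,Y)}{c^2}.$$

**Lemma 9.** *There is $\tau=\tau(K,\delta)>0$ such that, on each $J=[t_0,t_1]\subset[0,T_*)$ of length at most $\tau/C_*$,*

$$\sup_J\Big(\tilde E+\int_0^\infty|z_r|^2r\,dr\Big)\lesssim C_*^2+\tilde E(t_0).$$

*Proof. Step 1: differentiated balance laws.* The commutator $[D,N]=\kappa N$ gives $L_\pm\Theta_\pm=(D-\kappa)L_\pm\Psi_\pm+\kappa\Theta_\pm$. Also

$$(D-\kappa)G=\tfrac\sigma2(\Theta_++\Theta_-)-9\Omega^2(X-5\kappa u).$$

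Using (2.5), the last identity in (2.4), and $r\beta\lesssim1$, we obtain

$$L_\pm\Theta_\pm=\frac{5u\mp c}{2r}\Theta_\pm\pm\frac{3c\lambda_\pm X}{2r^2}+O\big(c^4p^2/r+c^4\beta Q\big),$$

$$L_\mp X=\pm\tfrac12\Big(\frac crX-\Theta_\pm\Big)+O(c^3p^2). \tag{5.1}$$

Let $\tilde h_\pm=r\Theta_\pm^2/\lambda_\pm^5$ and $\tilde k=3X^2/(rc^3)$. Then $\tilde h_++\tilde h_-+\tilde k\approx crQ^2$. We use (2.4) together with $|M|\le rp$ and $|X|/r\le c^2Q$. Up to errors $O(c^2p^2Q+c^2\beta rQ^2)$,

$$\mathcal D_\pm\tilde h_\pm=\mp\tfrac53k_\pm\tilde h_\pm\pm\frac{3X\Theta_\pm}{rc^3},\qquad \mathcal D_\mp\tilde k=\pm\frac{6X^2}{r^2c^2}\mp\frac{3X\Theta_\pm}{rc^3}.$$

Therefore

$$\mathcal D_\pm\tilde h_\pm+\mathcal D_\mp\tilde k=\pm\frac{6X^2}{r^2c^2}+O\big(k_\pm\tilde h_\pm+c^2p^2Q+c^2\beta rQ^2\big). \tag{5.2}$$

Define

$$\mathcal Z=\iint\big(k_+\tilde h_++k_-\tilde h_-+c^2p^2Q+c^2\beta rQ^2\big),\qquad \mathcal N=C_*^2+\tilde E(t_0)+\mathcal Z .$$

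Integrating the sum of the two laws (5.2) gives $\sup_J\tilde E\lesssim\mathcal N$. Integrating one of them then gives $\iint X^2/(r^2c^2)\lesssim\mathcal N$. So the right sides of (5.2) have $L^1$ norm $O(\mathcal N)$.

Set $l=\varepsilon\mathcal N^{-1/2}\le1/C_*$ and $\mu_l=\mu(r/l)$. Apply (2.7) to (5.2) and to (2.6), with the weight $f=\int_0^r\mu_l^{1/4}\,ds/s\le8$. The terms $cf'\tilde k$ and $cf'k_\pm$ are $O(X^2/(r^2c^2))$ and $O(\kappa^2)$ respectively. With (4.7), we get

$$\iint\mu_l^{1/4}c^2Q^2\lesssim\mathcal N,\qquad \iint\mu_l^{1/4}c^2p^2\lesssim\varepsilon^2. \tag{5.3}$$

*Step 2: estimates at a fixed time.* Equation (5.1) bounds $NX$ and $DX$, and then (2.3) bounds $NY$. This gives

$$|z_r|\lesssim Q+p^2+\beta p. \tag{5.4}$$

Since $\kappa=r^{-2}\int_0^rsY\,ds/c$, estimate (3.3) gives

$$|z|\le p\lesssim|z(r)|+\int_0^1\theta^{1/2}|z(\theta r)|\,d\theta. \tag{5.5}$$

The inequalities of Minkowski and Ladyzhenskaya now yield $\int p^4r\,dr\lesssim E\int|z_r|^2r\,dr$. As $E$ is small, (5.4) implies

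$$\int_0^\infty|z_r|^2r\,dr\lesssim\tilde E+C_*^2\lesssim\mathcal N. \tag{5.6}$$

Let $\Gamma=p/l+|z_r|$ and $B(t)=\int_0^\infty\mu_l^{1/4}c\,\Gamma^2dr$. Then $\int\Gamma^2r\,dr\lesssim\mathcal N$. We have the elementary bounds

$$r|z(r)|^2\lesssim l\int_r^\infty\Gamma^2s\,ds\quad(r\ge l),\qquad |z(r)|\lesssim\int_r^{2l}\Gamma\,ds\quad(r\le l).$$

Apply Cauchy–Schwarz to the second bound, once with weight $s$ and once with weight $\mu_l^{1/4}c$, using (3.3). Passing from $z$ to $p$ by (5.5), we obtain

$$p^2\lesssim\mathcal N\min\big((l/r)^{1/4},\,l/r\big)\quad(r>0),\qquad p^2\lesssim\frac{lB}{c(t,l)}\quad(r\le l).$$

Consequently, by (3.3) again,

$$\int_0^\infty\mu_l^{-1/4}cp^4\,dr\lesssim\mathcal N\,lB\int_0^l(l/r)^{9/16}dr+\mathcal N\int_l^\infty(l/r)^{3/4}cp^2\,dr\lesssim\mathcal Nl^2B=\varepsilon^2B .$$

*Step 3: the error terms.* Let $\mathcal W=\iint\mu_l^{-1/4}c^2p^4$. Since $\beta\le1/l$, estimate (5.4) gives $\Gamma\lesssim p/l+Q+p^2$. So (5.3) yields $\int_JB\,dt\lesssim\mathcal N+\mathcal W$. By Step 2, $\mathcal W\lesssim\varepsilon^2(\mathcal N+\mathcal W)$, and hence

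$$\mathcal W\lesssim\varepsilon^2\mathcal N .$$

By Cauchy–Schwarz and (5.3), $\iint c^2p^2Q\lesssim\varepsilon\mathcal N$.

Apply Lemma 5 to the laws (2.6) and (5.2) with the same sign. Since $h_\pm\tilde k\lesssim c^2p^4$,

$$\iint k_\pm\tilde h_\pm\lesssim\varepsilon^2\mathcal N+\iint h_\pm\tilde k\lesssim\varepsilon^2\mathcal N .$$

Finally, $\iint c^2\beta rQ^2\le C_*|J|\sup_J\tilde E\lesssim\tau\mathcal N$.

Thus $\mathcal Z\lesssim(\varepsilon+\tau)\mathcal N$. For small $\varepsilon_0$ and $\tau$ we conclude that $\mathcal N\le2(C_*^2+\tilde E(t_0))$. Together with (5.6), this proves the lemma. ∎

**Proof of Theorem 1(a) and (b).** Fix $T<\infty$ and work on $[0,\min(T,T_*))$. Let $C_T$ denote constants depending only on $T,K,\delta,C_*,\tilde E(0)$ and $\|\nabla U_0\|_\infty$.

Iterating Lemma 9 gives $\int(|z|^2+|z_r|^2)r\,dr\le C_T$. Hence $|z|\le C_T\Lambda(r)^{1/2}$, and by (5.5) the same bound holds for $p$.

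Since $|\partial_r\log c|\le p+C_*$ and $c\approx1$ for $r\ge1$, we get $c^{\pm1}\le C_T$. By (2.8), $(r/x)^{\pm1}\le C_T$. Also $|u|\le c$ and $rg=xg_0$. So $U$ stays in a compact subset of $\{q,a>0\}$.

By (2.8), $\Omega$ and $\sigma$ are bounded. So is $g_r$, because $(g_r+\Omega)/\rho$ is transported. Therefore

$$\|\nabla U\|_\infty\le C_T(1+\|z\|_\infty).$$

Fix $\alpha\in(0,1)$. We have $X=q_r/\rho+g\Omega$, $Y=c\operatorname{div}\mathbf v$ and $\Omega=\int_0^1g_r(\theta r)\,d\theta$. Hence $[z]_{C^\alpha}\le C_T(1+\|\nabla U\|_{C^\alpha})^2$. For every $r_0\in(0,1]$,

$$\|z\|_\infty\le C_T\Lambda(r_0)^{1/2}+r_0^\alpha[z]_{C^\alpha}.$$

Optimising in $r_0$, as in Brezis–Gallouet [2], gives

$$\|\nabla U\|_\infty\le C_{T,\alpha}\log\big(2+\|\nabla U\|_{C^\alpha}\big). \tag{5.7}$$

Combine (5.7) with $H^2\subset C^\alpha$, estimate (2.1) for $k=2$, and Gronwall's inequality. It follows that $\|\nabla U\|_{H^2}$, and hence $\|\nabla U\|_\infty$, stays bounded. The continuation criterion gives $T_*=\infty$.

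Part (b) follows from (2.10) and (4.7). ∎

## 6. Convergence to a steady vortex

We prove Theorem 1(c). Let $E_R(t)=\int\chi(r/R)\,e\,dr/c$, with $\chi$ as in Lemma 7. By (2.7), (3.2) and (4.7), both $E_R$ and $E_R'$ are integrable on $(0,\infty)$. Hence

$$\int_0^Rp^2r\,dr\to0\qquad(t\to\infty). \tag{6.1}$$

By (3.4), $u\to0$ locally uniformly in $r>0$.

Now work in the mass coordinate, with $y=r^2/2$ and $y_m=q/a^2$. Write $\Delta f=f(t,m)-f(t',m)$. By (2.10) and Hardy's inequality,

$$\|\Delta q\|_{L^2(dm)}+\|\Delta y/m\|_{L^2(dm)}\lesssim\varepsilon,\qquad |\Delta y|\lesssim\varepsilon\sqrt m\approx\varepsilon x .$$

For fixed $m$, the quantity $\Omega^2=x^4\Omega_0^2/(4y^2)$ is nonincreasing in $y$. So $\Delta y\,\Delta(\Omega^2)\le0$.

Choose a compactly supported $\chi_n(m)\in[0,1]$, equal to $1$ on $[0,n]$, with $|m\chi_n'|\le1/n$. Multiply the identity $\Delta(X/r)=(\Delta q)_m+\Delta(\Omega^2)$ by $\chi_n\Delta y$ and integrate by parts. This gives

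$$\int_0^n(\Delta q)^2\,dm\lesssim\frac1n+\int\chi_n\,x\,|\Delta(X/r)|\,dm .$$

For fixed $n$, the last integral tends to $0$ as $t,t'\to\infty$, by (3.2), (6.1) and Cauchy–Schwarz. Letting $n\to\infty$ shows that $q(t,\cdot)$ converges to some $q_\infty$ in $L^2(0,m_1)$ for every $m_1$. Hence $y\to y_\infty=\int_0^mq_\infty a^{-2}\,dm$.

On compact subsets of $\{m>0\}$, the functions $\log q(t,\cdot)$ are bounded and equicontinuous, by Section 3. The convergence is therefore locally uniform there. By (2.8), the whole solution converges locally uniformly in $r>0$.

By (2.9) and (6.1), the limit satisfies

$$\partial_mq_\infty=-\Omega_\infty^2,\qquad \Omega_\infty=\Omega_0\,\frac{x^2/(2m)}{y_\infty/m}. \tag{6.2}$$

This is the equation of a steady vortex.

It remains to check smoothness at the axis. The bound $\beta\lesssim w$ passes to the limit and gives $|\partial_r\log q_\infty|\lesssim w$. So $q_\infty$ is continuous and positive up to $m=0$. The functions $a$, $\Omega_0$ and $x^2/m$ are smooth in $m\ge0$. If $q_\infty\in C^k$, then $y_\infty/m$ is positive and $C^k$, so (6.2) gives $q_\infty\in C^{k+1}$. Thus $q_\infty$, $a$ and $\Omega_\infty$ are smooth functions of $m$, and hence of $r^2$. ∎

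## 7. Consequences and sharpness

Minkowski's inequality gives, for radial $f$ on $\mathbb R^2$,

$$\Big\|\int_r^\infty f\,\frac{ds}s\Big\|_{H^1}\le\|f\|_{L^2}+\|f/r\|_{L^2}. \tag{7.1}$$

Let $U_*$ be a smooth steady vortex satisfying (H1), with $q_*(\infty)=1$, and let $U_0$ satisfy (H1). Apply (7.1) to

$$f=\rho_0(g_0^2-g_*^2)+(\rho_0-\rho_*)g_*^2 .$$

Since $g_*^2/r$ is bounded, the left side of (H2) is at most $C(K,U_*)\|U_0-U_*\|_{H^1}$. This justifies the statement about perturbations of steady vortices in Section 1.

**Proof of Corollary 2.** First let the data be smooth. The radial bound $rg_0^2\lesssim\|\mathbf v_0\|_{H^1}^2$ gives (H1) with a larger $K$. Estimate (7.1) with $f=\rho_0g_0^2$ gives (H2) with $\varepsilon\lesssim\varepsilon_1$. So Theorem 1 applies.

For data in $H^s$, mollify with a nonnegative radial kernel. The mollified data converge in $H^s\subset C^1$, so they eventually satisfy the hypotheses with $2K$ in place of $K$. The quantities $C_*$ and $\|\nabla U_0\|_\infty$ are uniformly bounded. So is $\tilde E(0)$, which by (2.3) is controlled by $\|\nabla U_0\|_{H^1\cap L^\infty}$. Hence the bounds on $c^{\pm1}$ and estimate (5.7) hold uniformly on each $[0,T]$.

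When $a\equiv1$ the system is symmetric in $(c,\mathbf v)$. The commutator estimate of [10] gives

$$\frac d{dt}\|(c-1,\mathbf v)\|_{H^s}\le C_s\|\nabla U\|_\infty\|(c-1,\mathbf v)\|_{H^s}.$$

Taking $\alpha<\min(1,s-2)$ in (5.7), we obtain uniform $H^s$ bounds on $[0,T]$. By $L^2$ stability these bounds pass to the local $H^s$ solution, which is therefore global.

The last assertion follows from $g_0(0)=0$ and the embedding $H^{s_0}\subset C^\delta$ for small $\delta$. ∎

**Proof of Proposition 3.** Take $\rho_0=a_0=1$, $g_0=0$ and $u_0=-r\chi(r)$. The functions

$$u=-\frac r{1-t},\qquad c=(1-t)^2$$

solve (2.2) and agree with these data for $r\le1$. Their incoming characteristic from $r=1$ is $r=(1-t)(1-t+t^2/2)$, which stays positive for $t<1$.

By uniqueness in the domain of determinacy, the smooth solution has $\rho(t,0)=(1-t)^{-2}$ for $t<\min(1,T_*)$. Hence $T_*\le1$.

The rescaled velocity $\mathbf v_0(n\,\cdot)$ has $H^s$ norm $O(n^{s-1})$, and its solution has lifespan at most $1/n$. ∎
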